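# In $G(n,n^{-\alpha})$ the probability of a first order sentence obeys one gap law and one smoothness law, and otherwise can decay at any efficiently computable rate

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Fix $0<\alpha<1$ and let $p_n=n^{-\alpha}$. For a first order sentence $\psi$ about graphs, let $P_\psi(n)$ be the probability that the random graph $G(n,p_n)$ satisfies $\psi$. For irrational $\alpha$, Shelah and Spencer [ShSp] showed that $P_\psi(n)$ tends to $0$ or $1$. Lynch [L] studied the speed of convergence, and Shelah [Sh551] settled his conjecture on it. Together they show that if $\alpha$ is irrational and $P_\psi(n)\to0$, then

**(A)** $P_\psi(n)=(c+o(1))n^{-b}$ for some $b,c>0$, or

**(B)** $P_\psi(n)=O(e^{-n^\varepsilon})$ for some $\varepsilon>0$.

Alternative (A) is an asymptotic formula, but (B) is only an upper bound. For special sentences, such as those forbidding a fixed subgraph [JLR], $-\log P_\psi(n)$ is known to be of the order of a power of $n$. Is this always so? Are there further gaps? Can the order depend on the parity of $n$? We answer these questions by determining, up to a factor $1+o(1)$, which efficiently computable functions occur.

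Call $f:\mathbb N\to\mathbb N\cup\{\infty\}$ a *rate* if for some sentence $\psi$
$$P_\psi(n)=p_n^{(1+o(1))f(n)},$$
where $p_n^\infty=0$. For large $n$ a nonzero probability is at least $p_n^{\binom n2}$, so we only consider functions whose finite values are at most $\binom n2$. Two conditions matter.

**(G)** For some $\varepsilon>0$ we have $f(n)\ge n^\varepsilon$ for all large $n$.

**(S)** For some $C$ we have $f(m)/f(n)\to1$ whenever $n\to\infty$, $f(n)\le n/\log^Cn$ and $|m-n|\le n/\log^Cn$.

For irrational $\alpha$, the dichotomy above says that a rate tending to infinity satisfies (G). We prove that it also satisfies (S), for every $\alpha$. We then prove that there is no third law: for irrational $\alpha$, every efficiently computable function satisfying (G) and (S) is a rate. For rational $\alpha$ the gap disappears, and above the polylogarithmic range (S) alone is the criterion. Some computability hypothesis is unavoidable, as there are only countably many sentences.

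Condition (S) is a large deviation form of Shelah's very weak 0-1 law [Sh463]. Its proof follows the approach of Boppana and Spencer [BoSp] through circuit sensitivity. Since our events are exponentially rare, we need the stronger restriction estimates that come from Håstad's work [H], [R], [HMS].

The converse uses several known ideas. Coding arithmetic in a random structure goes back to [CHS] and [ShSp]. Spencer and Tardos [SpT] used such codings to study the limit probability as a function of $\alpha$. Extensions with exponent close to zero are used in [Sh1062] against stronger logics. We also use counting by hashing [St], and Siegel's way of getting highly independent hash functions from unique neighbours [Si]. Our main step is to show that a small prescribed subgraph lets a formula give distinct, well distributed names to *all* the remaining vertices.

**Notation.** Logarithms are to base 2, and $L=L(n)=\lceil\log n\rceil$. We write $\Gamma(X)$ for the set of vertices with a neighbour in $X$. $\mathrm{BIT}(i,x)$ says that digit $i$ in the binary expansion of $x$ is 1. "Whp" means with probability tending to 1. Implicit constants may depend on $\alpha$ and on the sentence or function under discussion.

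## §1

**1 Theorem.** *Let $f:\mathbb N\to\mathbb N\cup\{\infty\}$ be computable in time polynomial in $\log n$, with $f(n)\le\binom n2$ whenever $f(n)$ is finite.*

*1) Suppose $\alpha$ is irrational and $f(n)\to\infty$. Then $f$ is a rate if and only if it satisfies (G) and (S).*

*2) Suppose $\alpha$ is rational and $\log f(n)/\log\log n\to\infty$. Then $f$ is a rate if and only if it satisfies (S).*

The necessity of (S) comes from the next theorem, which has no computability hypothesis. Put
$$c_\psi(n)=\log\bigl(n/P_\psi(n)\bigr)\in[\log n,\infty].$$

**2 Theorem.** *For every $\alpha\in(0,1)$ and every $\psi$ there is $C$ such that, if $n$ is large, $c_\psi(n)\le n/\log^Cn$ and $|m-n|\le n/\log^Cn$, then*
$$c_\psi(m)=\bigl(1+O(1/\log n)\bigr)\,c_\psi(n).$$

We shall deduce two corollaries. The first shows that the exponent in (B) can be almost anything, and need not exist.

**3 Corollary.** *1) If $\rho\in(0,2]$ is the limit of a computable sequence of rationals, then $P_\psi(n)=\exp(-n^{\rho+o(1)})$ for some $\psi$. If $\alpha$ is computable, no other positive $\rho$ occurs.*

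*2) For all rationals $0<\rho<\rho'<2$ there is $\psi$ such that $\log\log(1/P_\psi(n))/\log n$ has lower limit $\rho$ and upper limit $\rho'$.*

The second locates the two points at which limit laws break down under conditioning. Write $P_{\varphi|\psi}=P_{\varphi\wedge\psi}/P_\psi$.

**4 Corollary.** *Let $\alpha$ be irrational.*

*1) If $P_\psi(n)\ge2^{-n^{o(1)}}$, then $P_{\varphi|\psi}(n)$ converges for every $\varphi$. For each $\varepsilon>0$ this conclusion fails for some $\psi$ with $P_\psi(n)\ge2^{-n^\varepsilon}$ for large $n$.*

*2) If for every $C$ we have $P_\psi(n)\ge2^{-n/\log^Cn}$ for large $n$, then $P_{\varphi|\psi}(n+1)-P_{\varphi|\psi}(n)\to0$ for every $\varphi$. For each fixed $C$ this conclusion fails for some $\psi$ with $P_\psi(n)\ge2^{-n/\log^Cn}$ for large $n$.*

Besides the dichotomy (A), (B), we quote the following results.

**5 Facts.** 1) ([HMS]; see also [H], [R].) Let $g$ be computed by a Boolean formula with unbounded fan-in, depth at most $d$ and size at most $S\ge2$. Restrict $g$ by independently leaving each variable free with probability $\tau$, and otherwise giving it a uniform random value. For some $\lambda=O_d(\log^dS)$ with $\lambda\ge1$, and for all $\tau$ and $i\geq1$, the restricted function has decision tree depth at least $i$ with probability at most $(\tau\lambda)^i$.

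2) ([I], [Sc]; for counting, [DGS], [DLM].) Fix $d$ and $e$. In the structures $(\{0,\dots,M-1\},<,\mathrm{BIT})$, write integers below $M^d$ as $d$-tuples. Then addition, multiplication and BIT on these integers are first order definable, uniformly in $M$. There is also a formula, with a predicate for an arbitrary set $X$ of these integers, which holds of $z$ exactly when $z=|X|\le(\log M)^e$.

3) ([BR, Lemma 2.3].) If $t\ge4$ is even and $X$ is a sum of $t$-wise independent $\{0,1\}$-valued variables with $\mathbb EX=\mu$, then for $a>0$
$$\mathrm{Prob}(|X-\mu|\ge a)\le8\bigl((t\mu+t^2)/a^2\bigr)^{t/2}.$$

For $g:\{0,1\}^I\to\{0,1\}$, let $\mathrm{sens}_g(x)$ be the number of coordinates of $x$ whose flip changes $g(x)$.

**6 Lemma.** *Let $n\ge2$, and let $g$ be a random function on at most $n^2$ variables, always as in Fact 5(1) with the same $d,S,\lambda$. Let $x$ be a random input whose distribution given $g$ is at most $n^2$ times the uniform distribution. If $\pi=\mathrm{Prob}(g(x)=1)>0$, then*
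$$\mathbb E\,[g(x)\,\mathrm{sens}_g(x)]\le12\lambda\,\pi\log(n/\pi).$$

*Proof.* First fix $g$ and let $x$ be uniform. Free each coordinate with probability $1/(2\lambda)$, and fix the others as in $x$. On input $x$, a decision tree for the restricted function must query every free sensitive coordinate. If $\mathrm{sens}_g(x)\ge2\lambda i$, the number of these is binomial with mean at least $i$, so it is at least $i$ with probability at least $1/2$. Fact 5(1) therefore gives
$$\mathrm{Prob}(\mathrm{sens}_g(x)\ge2\lambda i)\le2^{1-i}.$$
For the distribution in the lemma, the expectation is thus at most $2\lambda i\pi+n^42^{1-i}$. Take $i=\lceil\log(n^4/\pi)\rceil\le5\log(n/\pi)$. ∎

**Proof of Theorem 2.** Let $P(n,p)$ be the probability of $\psi$ in $G(n,p)$, and put $c(n,p)=\log(n/P(n,p))$. We apply Lemma 6 to two kinds of formulas, both of bounded depth and of size $n^{O(1)}$. Let $\Lambda=12\lambda=\log^{O(1)}n$ serve for both. Assume that $\psi$ has a model with $n$ vertices, so that $P(n,p)>0$ for all $0<p<1$.

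*Changing $n$.* Take $G=G(2n,p)$. For $x\in\{0,1\}^{2n}$, let $g(x)=1$ when the subgraph induced on the support of $x$ satisfies $\psi$. Relativizing the quantifiers of $\psi$ gives a suitable formula for $g$. Let the support of $x$ be a uniform set of size $n$. This distribution is at most $2n+1$ times the uniform one, and $\pi=P(n,p)$.

Adding a random vertex to the support, or deleting one, gives a uniform set of size $n\pm1$. In either case there are $n$ choices. By Lemma 6,
$$P(n\pm1,p)\ge P(n,p)\bigl(1-\Lambda c(n,p)/n\bigr).$$
Hence
$$c(n\pm1,p)\le(1+3\Lambda/n)\,c(n,p)\qquad\text{if }c(n,p)\le n/(2\Lambda).\tag{1}$$

*Changing $p$.* Let $p<1/2$ and take $G=G(n,2p)$. Now let $x$ select a subset of the edges of $G$, and let $g(x)=1$ when the resulting graph satisfies $\psi$. Keeping each edge with probability $\xi$ produces $G(n,2p\xi)$.

At $\xi=1/2$, the derivative of the probability of $g=1$ is bounded in absolute value by the sum of the probabilities that the coordinates are pivotal. For uniform $x$ this sum is $\mathbb E\,\mathrm{sens}_g(x)=2\,\mathbb E[g(x)\mathrm{sens}_g(x)]$. So Lemma 6 gives $p\,|\partial P/\partial p|\le\Lambda cP$, and hence
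$$\left|\frac{\partial\ln c(n,p)}{\partial\ln p}\right|\le2\Lambda.\tag{2}$$

We have $|\ln p_{n\pm1}-\ln p_n|\le2/n$. Applying (2) and then (1), we find $D$ such that for all large $n$
$$c_\psi(n)\le\frac n{\log^Dn}\quad\Longrightarrow\quad c_\psi(n\pm1)\le\Bigl(1+\frac{\log^Dn}n\Bigr)c_\psi(n).\tag{3}$$

Let $C=D+1$, and go from $n$ to $m$ in single steps. Each step multiplies $c_\psi$ by at most $1+2(\log^Dn)/n$, so the total factor is at most $1+O(1/\log n)$. In particular, by induction, the hypothesis of (3) holds at every point on the way. Going back from $m$ to $n$ gives the reverse inequality. ∎

**Proof of Theorem 1, necessity.** Let $\psi$ have rate $f$, where $f\to\infty$. Then $c_\psi(n)=(1+o(1))\alpha f(n)\log n$. So Theorem 2 gives (S), with its constant $C$ increased by 2. If $\alpha$ is irrational, (A) is excluded because $f\to\infty$, and (B) gives (G). ∎

From here to the end of the proof of Theorem 1, fix $f$ satisfying its hypotheses and (S), with an integer $C\ge1$. If $\alpha$ is irrational, assume also (G), with constant $\varepsilon$.

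We shall construct a sentence that guesses the number of vertices, checks the guess, and demands a clique with about $f(n)$ edges. The check must be valid in every graph. It must also be possible to pass it by prescribing only $o(f(n))$ further edges.

**7 Definition.** Let $\gamma_i$ be the fractional part of $-i\alpha$. Thus $\gamma_0=0$ and
$$\gamma_{i+1}=\begin{cases}\gamma_i+1-\alpha&\text{if }\gamma_i<\alpha,\\ \gamma_i-\alpha&\text{otherwise.}\end{cases}$$
We choose $j\ge1$ and put $\beta=\alpha-\gamma_j$.

- If $\alpha$ is irrational, the $\gamma_i$ are dense in $[0,1]$, and we choose $j$ so that $0<\beta<\varepsilon/3$.
- If $\alpha$ is rational, we let $j+1$ be its denominator in lowest terms, so that $\beta=0$.

In both cases $\gamma_i>0$ for $1\le i\le j$, and $\gamma_i\ne\alpha$ for $i<j$. Fix $\sigma>0$ such that $4\sigma$ is less than $1-\alpha$, less than $\gamma_i$ for $1\le i\le j$, and less than $|\alpha-\gamma_i|$ for $i<j$.

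Suppose we are given a graph, a set $W$ of its vertices, and vertices $u_0,\dots,u_{j-1}\notin W$. For $Z\subseteq W$ put $T_0(Z)=Z$ and
$$T_{i+1}(Z)=\begin{cases}\Gamma(T_i(Z))\cap W&\text{if }\gamma_i<\alpha,\\ T_i(Z)\cap\Gamma(\{u_i\})&\text{if }\gamma_i>\alpha.\end{cases}$$
Write $T=T_j$ and $T(x)=T(\{x\})$. Both operations commute with unions, so $T(\{x,x'\})=T(x)\cup T(x')$. The relation $y\in T(x)$ is first order definable from $W$ and the $u_i$.

A vertex $x\in W$ *passes* a set $U$ of vertices if there is no edge between $U$ and $T(x)$.

In Lemmas 8 and 9, $W$ is a fixed set of size $w$ with $n/L\le w\le n$, and the $u_i$ are fixed and distinct. Every pair of vertices meeting $W$ is an edge independently with probability $p=p_n$.

**8 Lemma.** *There is a number $\nu=\nu(n,w)$, with $n^{-\beta}L^{-j}\le\nu p\le1$, such that whp*
$$|T(Z)|=(1+O(n^{-\sigma}))\,|Z|\,\nu\qquad\text{for all }Z\subseteq W\text{ with }|Z|\in\{1,2\}.$$

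*Proof.* Let $X\subseteq W$ with $1\le|X|\le n^{\alpha-\sigma}$. The size of $\Gamma(X)\cap(W\setminus X)$ is binomial with mean
$$(w-|X|)\bigl(1-(1-p)^{|X|}\bigr)=(1+O(n^{-\sigma}))|X|wp.$$
Since $wp\ge n^{4\sigma}/L$, Chernoff's inequality bounds the probability of a relative deviation $n^{-\sigma}$ by $\exp(-|X|n^\sigma)$. There are at most $n^s$ sets of size $s$. So whp, for all these $X$ at once,
$$|\Gamma(X)\cap W|=(1+O(n^{-\sigma}))|X|wp.\tag{4}$$

Put $\nu_0=1$. Let $\nu_{i+1}=\nu_iwp$ if $\gamma_i<\alpha$, and $\nu_{i+1}=\nu_ip$ otherwise. Then $n^{\gamma_i}L^{-i}\le\nu_i\le n^{\gamma_i}$. We show by induction on $i\le j$ that whp $|T_i(Z)|=(1+O(n^{-\sigma}))|Z|\nu_i$ for all $Z$ of size 1 or 2.

If $\gamma_i<\alpha$, then $|T_i(Z)|\le3n^{\gamma_i}\le n^{\alpha-\sigma}$, and (4) applies.

If $\gamma_i>\alpha$, the edges at $u_i$ are independent of the sets $T_i(Z)$. Given these sets, $|T_{i+1}(Z)|$ is binomial with mean $(1+O(n^{-\sigma}))|Z|\nu_{i+1}\ge n^{4\sigma}L^{-j}/2$. Chernoff's inequality and a union bound over the at most $n^2$ sets $Z$ complete the step.

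Take $\nu=\nu_j$. ∎

**9 Lemma.** *Let $h=\lfloor\sigma(\log n)/10\rfloor$. There are sizes, depending only on $n,w$ and at most $n^\beta L^{j+2}$, with the following property. Let $U_a$, for $a<h+L^4$, be fixed disjoint sets of these sizes, avoiding $W$ and the $u_i$. Then whp:*

*1) Every subset of $\{0,\dots,h-1\}$ equals $\{a<h:x\text{ passes }U_a\}$ for some $x\in W$.*

*2) Whenever $x\in Z\subseteq W$ and $|Z|\le2L$, there is $a\ge h$ such that $x$ is the only member of $Z$ that passes $U_a$.*

*Proof.* Condition on the edges inside $W$ and at the $u_i$, and assume the conclusion of Lemma 8. The outcomes for different sets $U_a$ are now independent.

Given $\theta_0\in[1/n,1/2]$, choose the least size $|U|$ for which $\theta=(1-p)^{|U|\nu}$ is at most $\theta_0$. Since $(1-p)^\nu\ge e^{-2}$, we have $\theta_0/8\le\theta\le\theta_0$. Also $|U|\le1+(\ln n)/(p\nu)\le n^\beta L^{j+2}$. With $\eta=Ln^{-\sigma}$, Lemma 8 gives, for distinct $x,x'\in W$,
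$$\mathrm{Prob}(x\text{ passes }U)=(1+O(\eta))\theta,\qquad\mathrm{Prob}(x,x'\text{ both pass }U)=(1+O(\eta))\theta^2.\tag{5}$$

1) For $a<h$ use $\theta_0=1/2$, so that $1/16\le\theta\le1/2$. Fix $S\subseteq\{0,\dots,h-1\}$ and put $\pi=\theta^{|S|}(1-\theta)^{h-|S|}\ge16^{-h}$. By (5) and inclusion–exclusion, one vertex realizes $S$ with probability $(1+O(h\eta))\pi$. Two given vertices both realize it with probability $(1+O(h\eta))\pi^2$.

Since $w\pi\ge\sqrt n$, Chebyshev's inequality shows that $S$ is unrealized with probability $O(L^2n^{-\sigma})$. There are at most $n^{\sigma/10}$ sets $S$.

2) For $a\ge h$ use $\theta_0=1/(8L)$. Fix $x$ and $Z$. By (5), the probability that $x$ alone passes $U_a$ is at least
$$(1-o(1))\theta-(1+o(1))2L\theta^2\ge\theta/2\ge1/(128L).$$
So all $L^4$ sets fail with probability at most $\exp(-L^3/128)$. There are only $\exp(O(L^2))$ pairs $(x,Z)$. ∎

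We now describe the structure that the sentence looks for. Fix integers $r>1/\alpha$, $d=\lceil50/\sigma\rceil$ and $e=2C+5$.

**10 Definition.** A *frame* in a graph is given by $14r$ distinct vertices, called *markers*, and one further parameter $h$. The markers are divided into fourteen $r$-tuples. The common neighbourhoods of these tuples are the *parts*
$$K,\ A,\ A_1,A_1',\ \dots,\ A_6,A_6'.$$
Let $W$ consist of the vertices that are not markers and lie in no part. We impose (a)–(d) below.

**(a)** The parts are pairwise disjoint and contain no marker. For each $i$, the edges between $A$ and $A_i'$ form a perfect matching, and so do those between $A_i'$ and $A_i$.

Thus each $b\in A$ has a copy in $A_i$. For $a,b\in A$, let $R_i(a,b)$ mean that $a$ is adjacent to the copy of $b$ in $A_i$.

**(b)** $(A,R_1,R_2)$ is isomorphic to $(\{0,\dots,M-1\},<,\mathrm{BIT})$ for some $M>j$.

This is first order. One says that $R_1$ is a linear order, that its least element has no digit 1, and that the digits of each successor are obtained by adding 1 in binary. We identify $A$ with $\{0,\dots,M-1\}$. We define $T$ using $W$ and $u_i=i$, and put $U_a=\{u\in A:R_3(a,u)\}$. The *code* of $x\in W$ is $\{a<h:x\text{ passes }U_a\}$.

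**(c)** We have $h\in A$ and $h\ge d$, and every subset of $\{0,\dots,h-1\}$ is a code.

This is first order too. One says that the empty set is a code, and that adding an element below $h$ to a code gives a code.

Read codes as binary expansions. Then $W$, modulo equality of codes, is a copy of $\{0,\dots,2^h-1\}$. Its order is definable, by comparing two codes at the highest position where they differ. An element $a\in A$ below $2^h$ is definably matched with the code equal to its set of digits. Using this matching for the digit positions, we can define BIT on the copy.

By Fact 5(2), we can therefore quantify over the integers below $2^{dh}$, which we call *numbers*. We can calculate with them, using longer tuples for intermediate results, and count definable sets of at most $h^e$ numbers. Since $dh\le2^h$, the matching also lets us say that the digits 1 of a number are exactly at the positions in a given definable subset of $A$. So the last condition is first order:

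**(d)** Every element of $A$ has the same binary digits as some number, with which we identify it.

**11 Definition.** Fix a Turing machine that runs in time polynomial in $\log N$ on input $N\ge2$ in binary. If $f(N)=\infty$, it gives no output. Otherwise it outputs
$$k(N)=\min\Bigl(\bigl\lfloor\sqrt{2f(N)}\bigr\rfloor,\ \bigl\lfloor N-N/\sqrt{L(N)}\bigr\rfloor\Bigr)$$
and
$$\Delta(N)=\begin{cases}\lfloor N/L(N)^C\rfloor&\text{if }f(N)\le N/L(N)^C,\\0&\text{otherwise.}\end{cases}$$
Since $f(N)\le\binom N2$ here, we have $k(N)=(1+o(1))\sqrt{2f(N)}$.

The sentence $\psi$ says that there are a frame and numbers $N\ge2$, $q\ge1$, $k$ and $\Delta$ satisfying (e)–(h) below. In (e) and (h), a binary relation on $A$ is read as a string of $M^2$ bits.

**(e)** $R_6$ records the computation table of the machine on input $N$, and the output is $(k,\Delta)$.

**(f)** $K$ is a clique. Sending each vertex of $K$ to the number whose digits 1 are at its neighbours in $A$ is a bijection from $K$ onto $\{0,\dots,k-1\}$.

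**(g)** For every $x\in W$ and $i\in A$, the set
$$\{a\in A:R_4(a,i)\text{ and }x\text{ passes }U_a\}$$
has at most $h^e$ elements. The positions $i$ for which its size is odd are the positions of the digits 1 of a number $\ell(x)$. The map $\ell$ is injective on $W$. For each $b<q$, the number $s_b$ of vertices $x\in W$ with $\ell(x)\equiv b\pmod q$ is at most $h^e$.

**(h)** With $y=k+13M+14r$, at least one of the following holds:

- (h1) $|qs_b+y-N|\le\Delta$ for every $b<q$.
- (h2) When $R_5$ is cut into blocks of $dh$ bits, the first $q+1$ blocks exist and are numbers $z_0,\dots,z_q$ satisfying $z_0=0$, $z_{b+1}=z_b+s_b$ for $b<q$, and $z_q+y=N$.

These conditions are first order by the discussion in Definition 10. A computation table is checked by the usual local rules. In (g), $s_b$ is obtained by counting the labels $\ell(x)$, which are distinct numbers.

**Proof of Theorem 1, sufficiency.** We show that $\psi$ has rate $f$.

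*The upper bound.* Let $G$ be any graph on $n$ vertices satisfying $\psi$. By (a), (f) and (g),
$$n=y+|W|=y+\sum_{b<q}s_b.$$
Under (h2) this gives $n=N$. Under (h1), averaging over $b$ gives $|n-N|\le\Delta(N)$. In particular $N\ge n/2$.

If $N\ne n$, then $\Delta(N)>0$. Hence $f(N)\le N/\log^CN$ and $|n-N|\le N/\log^CN$, and (S) gives $f(n)=(1+o(1))f(N)$.

So, for large $n$, $\psi$ has no model of size $n$ when $f(n)=\infty$. Otherwise every model of size $n$ contains a clique of size $k'=(1-o(1))\sqrt{2f(n)}$, where the error term depends only on $n$. Since $k'\to\infty$,
$$P_\psi(n)\le n^{k'}p_n^{\binom{k'}2}=p_n^{(1-o(1))f(n)}.$$

*The lower bound.* Let $n$ be large with $f(n)<\infty$. Put
$$N=n,\qquad k=k(n),\qquad\Delta=\Delta(n),\qquad M=\lfloor k/L\rfloor,$$
and take $h$ from Lemma 9. By (G) and the choice of $\beta$ in the irrational case, and by the growth hypothesis in the rational case, $M$ exceeds $n^\beta$ times any fixed power of $L$. Moreover
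$$f(n)/L^2\le M^2=o(f(n)),\qquad2^{dh}\ge n^4.\tag{6}$$

Fix a set $Q$ of $y=k+13M+14r\le2k$ vertices. Divide it into markers and parts, with $|K|=k$ and all the other parts of size $M$. Fix an enumeration of each part. Let $W$ be the complement of $Q$. By the definition of $k$, its size $w$ is at least $n/L$.

Let $R_1,R_2$ be the standard relations. Choose $R_3$ so that the sets $U_a$, for $a<h+L^4$, are as in Lemma 9. Let $R_6$ record the computation on input $n$. There is room for both, by the lower bound on $M$.

Expose all pairs meeting $W$, leaving the pairs inside $Q$ unexposed. Whp both conclusions of Lemma 9 hold. Since $np_n^r\to0$, whp no vertex of $W$ is adjacent to all $r$ markers of a part. Fix an outcome with these properties. We next choose $R_4$, $q$ and $R_5$.

Choose $R_4$ as a uniform random subset of
$$\{h,\dots,h+L^4-1\}\times\{0,\dots,3L-1\},$$
and define $\ell$ as in (g). Each $x\in W$ has a vector in $\mathbb F_2^{L^4}$ recording which sets $U_a$, $a\ge h$, it passes. By Lemma 9(2), any $2L$ of these vectors are linearly independent. The label $\ell(x)$ is the image of the vector of $x$ under a uniform random linear map to $\mathbb F_2^{3L}$. So the labels are uniform on $\{0,\dots,2^{3L}-1\}$ and $2L$-wise independent. In particular, they are distinct with probability at least $1-1/n$.

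Let $q$ be the largest power of 2 not exceeding $w/L^{2C+4}$. Each $s_b$ has mean $\mu=w/q$, where $L^{2C+4}\le\mu<2L^{2C+4}$. Fact 5(3), with $t=2L$, gives
$$\mathrm{Prob}\bigl(|s_b-\mu|\ge\mu/L^{C+1}\bigr)\le8(4/L)^L=o(1/n).$$
We can therefore fix $R_4$ so that $\ell$ is injective and
$$|qs_b-w|\le w/L^{C+1}\qquad\text{for every }b<q.\tag{7}$$
All the sets counted in (g) have at most $3L^{2C+4}\le h^e$ elements. So (g) is satisfied.

**Case A:** $f(n)\le n/L^C$.

Here $\Delta=\lfloor n/L^C\rfloor$. Since $y+w=n$, (7) gives (h1). Let $R_5$ be empty.

**Case B:** $f(n)>n/L^C$.

By (6), $M^2\ge n/L^{C+2}$, whereas $(q+1)dh=O(n/L^{2C+3})$. So the partial sums of the $s_b$ fit into $R_5$. Recording them there gives (h2).

In either case, let $H$ be the graph on $Q$ with exactly the following edges:

- the edges joining each marker to all of its part;
- the matchings in (a), and the edges coding $R_1,\dots,R_6$;
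- the edges from $K$ to $A$ that code $0,\dots,k-1$;
- all pairs inside $K$.

If the random graph induces $H$ on $Q$, then the common neighbourhoods of the markers are exactly the intended parts. Conditions (a)–(h) then hold, with (c) following from Lemma 9(1). So $\psi$ is true.

The number of edges of $H$ is
$$e(H)=\binom k2+O(M^2)+O(kL)=(1+o(1))f(n).$$
The graph $H$ depends only on the pairs already exposed. Hence the conditional probability of inducing it on $Q$ is at least
$$p_n^{e(H)}(1-p_n)^{4k^2}=p_n^{(1+o(1))f(n)}.$$
This proves the lower bound, and with it Theorem 1. ∎

**Proof of Corollary 3.** 1) Run the algorithm producing the sequence for $i$ steps. Let $\rho_i$ be the last term it has produced, or 1 if there is none. Put $a_0=0$, and let $a_{i+1}=a_i+2$ if $a_i<i\rho_i$, and $a_{i+1}=a_i$ otherwise. Then $a_i/i\to\rho$.

Put $f(2^i)=2^{a_i}$, interpolate linearly, round up, and truncate at $\binom n2$. This function is computable in time polynomial in $\log n$, and $f(n)=n^{\rho+o(1)}$. Since $a_{i+1}-a_i\le2$, it satisfies (S). Theorem 1 gives the sentence.

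Conversely, if $\alpha$ is computable, then so is $P_\psi(n)$, uniformly in $n$. Hence a positive limiting exponent is the limit of a computable sequence of rationals. It is at most 2, by the bound $p_n^{\binom n2}$.

2) Use the same construction, with $\rho_i$ equal to $\rho$ and $\rho'$ alternately on the intervals $u!\le i<(u+1)!$. Then $a_i/i$ has lower limit $\rho$ and upper limit $\rho'$. ∎

**Proof of Corollary 4.** 1) The convergence is already implicit in [L] and [Sh551]. By hypothesis $P_\psi(n)\sim cn^{-b}$ for some $c>0$ and $b\ge0$. The probability $P_{\varphi\wedge\psi}(n)$ either has the same form or satisfies (B). Their ratio is bounded, so it converges.

For the failure, fix a rational $0<\delta<\min(\varepsilon,1)$. Let $g(2^i)$ be $1/2$ for even $i$ and $2$ for odd $i$, and interpolate linearly. Theorem 1 gives sentences $\psi_1,\psi_2$ with rates $\lceil n^\delta\rceil$ and $\lceil g(n)n^\delta\rceil$. The sentence $\psi=\psi_1\vee\psi_2$ has the required probability. But $P_{\psi_1|\psi}(2^i)$ tends to 0 for even $i$ and to 1 for odd $i$.

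2) By (3), applied at $n$ and at $n+1$, we have $c_\psi(n+1)-c_\psi(n)\to0$. Thus $P_\psi(n+1)\sim P_\psi(n)$. If $P_{\varphi|\psi}(n)\ge1/n$, then $c_{\varphi\wedge\psi}(n)\le2c_\psi(n)$. In that case (3), applied to $\varphi\wedge\psi$, gives
$$P_{\varphi\wedge\psi}(n+1)\ge(1-o(1))P_{\varphi\wedge\psi}(n).$$
So in all cases $P_{\varphi|\psi}(n+1)\ge P_{\varphi|\psi}(n)-o(1)$. The same inequality for $\neg\varphi$ gives the assertion.

For the failure, we may assume that $C$ is a positive integer. Let $f_1(n)=\lceil n/L^{C+2}\rceil$ for even $n$ and $f_1(n)=\infty$ for odd $n$. Define $f_2$ with the parities exchanged. Both functions satisfy (G), and both satisfy (S) vacuously with the constant $C+3$. Take sentences $\psi_1,\psi_2$ with these rates, and put $\psi=\psi_1\vee\psi_2$. For large $n$ we have $P_\psi(n)\ge2^{-n/\log^Cn}$, while $P_{\psi_1|\psi}(n)$ is 1 for even $n$ and 0 for odd $n$. ∎

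**Concluding Remarks.** 1) In every model of the sentence in Definition 11, a formula with parameters defines a linear order of the whole vertex set, using the labels and the enumerations of the parts. So for irrational $\alpha$ and each $\varepsilon>0$, a first order event of probability at least $e^{-n^\varepsilon}$ makes the whole graph definably ordered.

2) The proof of Theorem 2 applies without change when the sentence may also mention the natural order of the vertices.

3) Two questions remain open. We have not found the exact computational condition on a rate: Theorem 1 assumes polynomial time in $\log n$, which is sufficient but is not claimed to be necessary. For rational $\alpha$, we have not classified the rates that are infinitely often bounded by a fixed power of $\log n$.
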